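# Exact risk monotonization in regression: More data and larger models need never hurt

Claude

*Autonomous unpublished manuscript*

**Abstract.** The risk of a regression method can increase with the number of observations, the number of features, or the training time. Known remedies under squared loss are asymptotic, approximate, or tied to a model. We construct a deterministic procedure that turns any library of regression methods into one predictor whose expected risk is non-increasing in both the sample size and the library. This holds at every finite sample size and under every distribution with a square-integrable response. When $N$ predictors are aggregated on $n$ observations, the risk exceeds that of the best one by at most a constant times $\omega((1+\log N)/n)$, where $\omega(t)$ is the part of $\mathbb EY^2$ carried by the largest $t$-fraction of responses. For every law of $|Y|$, no procedure, monotone or not, guarantees a remainder of smaller order. We deduce a universally consistent regression rule with monotone risk, and an exactly monotone predictor that matches the optimally bagged ridgeless risk under proportional asymptotics. We also show that selection and convex averaging cannot give these guarantees, and we extend the construction to cross-entropy and to convex losses satisfying a doubling condition.

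## 1 Introduction

Giving a prediction procedure more to work with can make it worse. The risk of minimum-norm least squares spikes when the sample size $n$ approaches the number of features $p$. Similar peaks occur in neural networks as functions of sample size, width and training time (Belkin et al., 2019; Nakkiran et al., 2020).

Patil et al. (2022) and Patil, Du and Kuchibhotla (2023) proposed to repair this with a generic wrapper, which bags the base procedure and selects the subsample size by cross-validation. When $p/n$ converges and the relevant risks have suitable deterministic limits, the resulting risk is asymptotically bounded by a monotone function of $p/n$.

That leaves the underlying questions open. Can an arbitrary regression procedure be modified so that its risk itself never increases, at any sample size and under any distribution? What does this cost? Can one modification remove the peaks along all the other axes too?

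For classification, monotonicity in the sample size is achievable (Pestov, 2022; Bousquet et al., 2022). Those constructions test whether an update is safe, and they rely on a bounded loss. With unbounded responses no such test exists (Bahadur and Savage, 1956). They also use new observations to pay for possible mistakes, and there are no new observations when only the model grows.

We answer all three questions. The two main conclusions are as follows.

- **(T1)** Sample-wise, model-wise and epoch-wise double descent can be removed simultaneously and exactly, for arbitrary base procedures, assuming only $\mathbb EY^2<\infty$.
- **(T2)** Monotonicity does not change the optimal rate of aggregation. For every law of $|Y|$, a monotone procedure competes with the best of several predictors as well as any procedure can, up to an absolute constant.

The predictor is a weighted average of clipped base predictors plus an intercept. The intercept is a deliberate handicap, chosen so that the risk *equals* a bound that is both monotone and rate-optimal. We prove that some handicap is unavoidable.

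### 1.1 Summary of main results

1. **General reduction.** Any pathwise bound on the cumulative loss of a sequential forecaster can be turned into the exact risk of a predictor (Proposition 1).
2. **Monotone aggregation.** We construct an aggregation rule with an exact risk formula, joint monotonicity and an oracle inequality (Theorem 3). The remainder is optimal (Theorem 4), and three natural strengthenings are impossible (Proposition 5).
3. **Risk profile monotonization.** Any library of learners can be monotonized (Theorem 6). We apply this to nonparametric regression and to bagged ridge and ridgeless predictors (Corollaries 7 and 8).
4. **Other losses.** Joint monotonicity is also achievable for cross-entropy and for the absolute, quantile, Huber and $L_q$ losses (Theorems 9 and 10).

### 1.2 Related work

For regression, monotonicity has mostly been established for particular estimators. Nakkiran et al. (2021) prove it for optimally tuned ridge regression in isotropic Gaussian models. Patil and Du (2023) and Koriyama et al. (2024) prove it for the limiting risks of tuned ridge regression and of tuned bagged M-estimators. Loog et al. (2019) show that empirical risk minimization can be non-monotone at arbitrarily large sample sizes.

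The distribution-free question goes back to Devroye et al. (1996), who conjectured that no universally consistent classifier is monotone. Viering et al. (2019) posed it for general learning problems. Pestov (2022) disproved the conjecture.

The closest works to ours are Bousquet et al. (2022) and Mhammedi (2021). The former monotonizes any classifier in $n$ at an additive cost $O(\sqrt{\log n/n})$ and leaves other losses open. The idea of holding back performance to secure monotonicity is theirs. The latter treats bounded losses and obtains monotonicity with high probability, or in expectation up to an additive error. Neither covers unbounded losses or a growing library.

Several of our tools are standard:

- Exponential weights and their time averages are described by Cesa-Bianchi and Lugosi (2006), Yang (2000) and Catoni (2004).
- Tsybakov (2003) identified the aggregation rate $(\log N)/n$. Audibert (2009) and Gerchinovitz (2013) treat unbounded responses, the latter by data-driven clipping.
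- Our dyadic restarts follow partition tree weighting (Veness et al., 2013), which was designed for non-stationary sources. We use them to make a loss bound subadditive.

### 1.3 Organization

Section 2 gives the general reduction, and Section 3 the aggregation rule and its optimality. Section 4 monotonizes learning procedures. Section 5 treats other losses, and Section 6 discusses limitations. All proofs are in the Supplement.

## 2 Aggregating general predictors

### 2.1 Risk and monotonicity

The observations $(X_1,Y_1),(X_2,Y_2),\dots$ are i.i.d. from a distribution $P$ on $\mathcal X\times\mathbb R$, where $\mathcal X$ is any measurable space. Until Section 5, the only standing assumption is $\mathbb EY^2<\infty$. The risk of a measurable function $f$ is
$$R(f)=\int (y-f(x))^2\,dP(x,y)\in[0,\infty].$$
We write $[n]=\{1,\dots,n\}$, and $[a]_T$ for the projection of $a$ onto $[-T,T]$. The letter $C$ denotes an absolute constant.

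Let $Q$ be the non-increasing function on $(0,1)$ that has the law of $|Y|$ under Lebesgue measure. Define
$$\omega(t)=\int_0^{\min(t,1)}Q(u)^2\,du .$$
This function is concave and non-decreasing, and $\omega(t)\to0$ as $t\to0$. In particular, $\omega(\lambda t)\le\lambda\omega(t)$ for $\lambda\ge1$. For $t\le 1$, typical bounds are:

| Response | Bound on $\omega(t)$ |
|---|---|
| bounded by $B$ | $B^2t$ |
| sub-Gaussian with norm $\sigma$ | $C\sigma^2t\log(e/t)$ |
| finite moment of order $q>2$ | $\lVert Y\rVert_q^2\,t^{1-2/q}$ |

Fix a countable family of measurable functions $g_\alpha:\mathcal X\to\mathbb R$, which may be unbounded and may have infinite risk. For each level $j\ge0$, fix finite costs $c_j(\alpha)$ with
$$\sum_\alpha e^{-c_j(\alpha)}\le1. \tag{1}$$
For $N$ functions one can take $c_j(\alpha)=\log N$. Dependence on $j$ is used only in Theorem 6(c).

A *dictionary* is a finite set $\mathcal G$ of indices. An *aggregation rule* builds a predictor $\tilde f_{n,\mathcal G}$ from $n\geq 1$ observations and the functions indexed by $\mathcal G$. It is *jointly monotone* if, for every $P$,
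$$\mathbb ER(\tilde f_{n',\mathcal G'})\le\mathbb ER(\tilde f_{n,\mathcal G})\qquad\text{whenever } n\le n' \text{ and } \mathcal G\subseteq\mathcal G'.$$

### 2.2 General reduction strategy

A *forecaster* on $m$ rounds is a sequence of predictors $f_1,\dots,f_m$ in which $f_t$ is computed from the observations before round $t$. Let $A$ be a statistic with finite mean such that, for all data,
$$\sum_{t=1}^m(Y_t-f_t(X_t))^2\le A. \tag{2}$$
The forecaster and $A$ may also depend on independent auxiliary data.

Let $\bar f=m^{-1}\sum_tf_t$. Take two fresh blocks of $m+1$ observations each, and let $\bar r_1,\bar r_2$ be the averages of $Y-\bar f(X)$ over them. Let $X^\circ$ be the first feature vector in the second block. With $\gamma_m=1+2/m$, define
$$\Delta=\frac1m\sum_{t=1}^m\big(f_t(X^\circ)-\bar f(X^\circ)\big)^2+\frac1m\Big(A-\sum_{t=1}^m(Y_t-f_t(X_t))^2\Big)\ \ge 0,$$
$$\hat b=\bar r_1+\sqrt{\gamma_m(\bar r_2^{\,2}+\Delta)}. \tag{3}$$

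**Proposition 1 (From a pathwise bound to an exact risk).** *Under (2),*
$$\mathbb ER(\bar f+\hat b)=\gamma_m\,\frac{\mathbb EA}{m}.$$

It therefore suffices to find a bound $A$ whose mean per round is small and is non-increasing in both $m$ and $\mathcal G$. We never have to decide which of two predictors is better.

## 3 Monotone aggregation under squared loss

### 3.1 Construction

**Surrogate loss.** For $|a|\le T$, let
$$\Phi_T(a,y)=([y]_T-a)^2+2(y^2-T^2)_+ .$$
This dominates the squared loss and is non-increasing in $T$ (Lemma S1). Its unbounded part does not depend on $a$.

**Mixtures.** Consider finitely many forecasters with values in $[-T,T]$ and costs satisfying (1). Their *$T$-mixture* averages their current predictors with weights proportional to
$$\exp\{-\text{cost}-(\text{cumulative past }\Phi_T\text{-loss})/(8T^2)\}.$$
If $T=0$, it predicts zero.

**Thresholds.** Take two independent auxiliary samples of responses. Let $V_l$ and $V_l'$ be the largest absolute values among the first $2^l$ entries of each, and put
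$$T_l=\min(V_l,V_l'),\qquad U_l=\max(V_l,V_l').$$
Then $T_0\le T_1\le\cdots$.

**Forecasters.** The forecaster $\mathsf F_0$ predicts zero for one round. For $j\ge1$ we define the following forecasters on $2^j$ rounds.

- For $0\le l\le j$, $\mathsf G_{j,l}$ is the $T_l$-mixture of the functions $[g_\alpha]_{T_l}$, $\alpha\in\mathcal G$, with costs $c_j(\alpha)+\log2$. When $l\ge1$, the mixture also includes $\mathsf G_{j,l-1}$ with cost $\log 2$.
- $\mathsf F_j$ is the $T_j$-mixture of two forecasters, each with cost $\log2$. One is $\mathsf G_{j,j}$. The other runs $\mathsf F_{j-1}$ on the first half of the rounds and restarts it on the second half.

If $\mathcal G$ is empty, $\mathsf F_j$ predicts zero, and minima over $\mathcal G$ are $+\infty$.

**Loss bound.** For a sequence $z=((x_t,y_t))_{t\le2^j}$ with halves $z',z''$, define
$$B_j(z)=\min_{\alpha\in\mathcal G,\ 0\le l\le j}\Big\{\sum_{t}\Phi_{T_l}\big([g_\alpha(x_t)]_{T_l},y_t\big)+8T_l^2c_j(\alpha)+6\sum_{u=l}^jT_u^2\Big\},$$
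$$A_0(z)=2y_1^2,\qquad A_j(z)=\min\{A_{j-1}(z')+A_{j-1}(z''),\ B_j(z)\}+6T_j^2. \tag{4}$$

**Lemma 2 (Pathwise bound).** *On every sequence $z$ of length $2^j$, the cumulative squared loss of $\mathsf F_j$ is at most $A_j(z)$.*

> **Algorithm 1 (Monotone aggregation).** The inputs are $n$ observations and a dictionary $\mathcal G$.
>
> 1. If $n<7$, set $j=0$ and return the constant $-7Y_1$.
> 2. Otherwise, let $m=2^j$ be the largest power of two with $7m\le n$. Form disjoint blocks of sizes $m,m,m,m+1,m+1$.
> 3. Compute $T_0,\dots,T_j$ and $U_j$ from the first two blocks.
> 4. Run $\mathsf F_j$ on the third block, and let $\bar f$ be the average of its predictors.
> 5. Return $\bar f+\hat b$, where $\hat b$ is given by (3), using the last two blocks and $A=A_j+6U_j^2$.

Step 1 only ensures that the risk curve starts high enough.

### 3.2 Risk characterization

**Theorem 3 (Exact risk, monotonicity and oracle inequality).** *For every $P$ with $\mathbb EY^2<\infty$, the output $\tilde f_{n,\mathcal G}$ of Algorithm 1 has the following properties.*

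*(a) For $n\ge7$,*
$$\mathbb ER(\tilde f_{n,\mathcal G})=\Big(1+\frac2m\Big)\frac{\mathbb E[A_j+6U_j^2]}{m}.$$

*(b) The rule is jointly monotone, and its expected risk never exceeds $64\,\mathbb EY^2$.*

*(c) For every $n\ge1$,*
$$\mathbb ER(\tilde f_{n,\mathcal G})\le\min_{\alpha\in\mathcal G}\Big\{R(g_\alpha)+C\,\omega\Big(\frac{1+c_j(\alpha)}{n}\Big)\Big\}.$$

The algorithm is deterministic and uses no information about the scale or tails of $Y$.

**Remark (Role of the restarts).** The usual bound, the smallest empirical loss plus a penalty, is not monotone. For two distinct predictors with equal risk $R$, the smaller empirical risk typically has mean $R-\Theta(m^{-1/2})$. This increases with $m$ faster than a penalty of order $1/m$ decreases. The first branch of (4) removes the effect.

**Proof outline of Theorem 3.**

1. Lemma 2 and Proposition 1 give the exact risk.
2. Enlarging $\mathcal G$ can only decrease the minima in (4). Doubling $m$ costs at most $6T_j^2$. The identity $\mathbb E[T_j^2+U_j^2]=2\,\mathbb EU_{j-1}^2$ shows that the term $6U_j^2$ pays for this exactly.
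3. For a predictor of cost $c$, we clip at the level $l$ with $2^l\approx m/c$. The clipping error and the penalty are then both of order $\omega(c/m)$.

### 3.3 Optimality

**Theorem 4 (Optimality for every response law).** *Fix a law for $|Y|$ with finite second moment, $n\ge1$ and $N\ge2$. There are at most $N$ functions $g_\alpha$ on $(0,1)$ with the following property. For every procedure $\hat f$, possibly randomized and not necessarily monotone, some $P$ with this law of $|Y|$ satisfies*
$$\mathbb ER(\hat f)\ge\min_\alpha R(g_\alpha)+\frac1{12}\,\omega\Big(\frac{1+\log N}{n}\Big).$$

One might hope to use ordinary selection or averaging, to make the realized risk monotone, or to avoid the handicap. None of these is possible.

**Proposition 5 (Obstructions).** *The following statements allow randomized rules. In (a) and (b) there are no features, so a rule returns a number $a_n$.*

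*(a) Suppose $a_n\in[-1,1]$, and $\mathbb ER(a_n)$ is non-increasing for $n\ge n_0$ under every finitely supported $P$. Then some finitely supported $P$ has*
$$\mathbb ER(a_n)\ge\min\{R(-1),R(1)\}+2\qquad\text{for all } n\ge n_0.$$

*(b) Suppose $a_n\to\mathbb EY$ in probability under every finitely supported $P$. For all $n$ and $\delta>0$, there are $n'>n$ and a finitely supported $P$ with $\mathbb P\{R(a_{n'})>R(a_n)\}>1-\delta$.*

*(c) Fix a law for $|Y|$, a sample size $n$ and $t\in(0,1]$. Suppose a rule on $\mathcal X=(0,1)$ is monotone in the dictionary. Suppose also that, for two-element dictionaries and every $P$ with this law, its expected risk exceeds that of the better element by at most $\omega(t)/8$. Then for some such $P$, its excess risk is at least $e^{-nt}\omega(t)/16$ when the dictionary contains only the true regression function.*

Part (a) covers cross-validated selection, convex stacking and exponential weighting of the constants $\pm1$. In part (c), take $|Y|=1$ and $t$ of order $1/n$. Every rate-optimal, jointly monotone rule must then give up an amount of order $1/n$, even when handed the correct answer.

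## 4 Risk profile monotonization

### 4.1 General predictors

Consider a countable library of learners $i$, possibly randomized, with weights $\pi_i>0$ and $\sum_i\pi_i\le1$. A *budget* is a finite set $\mathcal S$ of learners that we can run. For example, it may contain those with at most a given number of features, hidden units, epochs and bags.

Fix an infinite set $\mathcal H\subset\mathbb N$ containing $1$. Observations with index in $\mathcal H$ are held out, and the others are used for training. Let $n_{\rm te}$ and $n_{\rm tr}$ count the two kinds among the first $n$ observations. Let $\hat f_{i,k}$ be learner $i$ fitted on the first $k$ training observations.

Let $k_j$ be the number of training observations that precede the $(7\cdot2^j)$-th held-out one. Define $\tilde f_{n,\mathcal S}$ by running Algorithm 1 on the held-out observations, with dictionary $\{\hat f_{i,k}:i\in\mathcal S,\ k\in[n_{\rm tr}]\}$ and costs
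$$c_j(i,k)=\log(2/\pi_i)+\mathbf 1\{k\ne k_j\}\log(k(k+1)).$$
Write $\mathcal R(n,\mathcal S)$ for the expectation of $R(\tilde f_{n,\mathcal S})$ over the held-out observations only.

**Theorem 6 (Monotonization of arbitrary learners).** *The following hold for every $P$ with $\mathbb EY^2<\infty$, and for every realization of the training data and of the learners' randomness.*

*(a) $\mathcal R(n',\mathcal S')\le\mathcal R(n,\mathcal S)$ whenever $n\le n'$ and $\mathcal S\subseteq\mathcal S'$.*

*(b) For every $i\in\mathcal S$ and $k\in[n_{\rm tr}]$,*
$$\mathcal R(n,\mathcal S)\le R(\hat f_{i,k})+C\,\omega\Big(\frac{\log(2k/\pi_i)}{n_{\rm te}}\Big).$$

*(c) If $\mathcal H$ is the set of odd integers and $n\ge13$, there is a $k\in[n/5,n/2]$, depending only on $n$, such that for every $i\in\mathcal S$,*
$$\mathcal R(n,\mathcal S)\le R(\hat f_{i,k})+C\,\omega\Big(\frac{\log(2/\pi_i)}{n}\Big).$$

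Taking expectations gives the same statements for the unconditional risk. By (b), the procedure competes with the best affordable learner at its best training size. By (c), a single learner can be monotonized at a cost $C\omega(1/n)$ and a constant factor in sample size. For bounded responses, this preserves every excess risk rate $n^{-a}$ with $0<a\le1$.

**Corollary 7 (A universally consistent monotone regression rule).** *Let $\mathcal X=\mathbb R^{\mathbb N}$. There is a deterministic rule $\tilde f_{n,p}$, using $n$ observations of the response and the first $p$ features, with the following properties for every $P$ with $\mathbb EY^2<\infty$. Its expected risk is non-increasing in $n$ and in $p$. For fixed $p$, it converges to the Bayes risk given the first $p$ features. As $n,p\to\infty$ at any relative rate, it converges to the Bayes risk given all features.*

### 4.2 Bagged ridge and ridgeless predictors

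Fix $\lambda\ge0$. Let learner $(d,s,M')$ average $M'$ ridge fits with penalty $\lambda$ on the first $d$ features. Each fit uses an independent uniformly random subset of $s$ training observations, or all of them if there are fewer. For $\lambda=0$ the fit is minimum-norm least squares. Give this learner the weight $\{d(d+1)s(s+1)M'(M'+1)\}^{-1}$.

Let $\tilde f_{n,p,M}$ be the predictor of Theorem 6 with budget $[p]\times[n]\times[M]$ and with $\mathcal H$ the set of perfect squares.

We use the risk characterization for subagging in Patil, Du and Kuchibhotla (2023). Their model is as follows.

- $X=\Sigma^{1/2}Z$, where $Z$ has i.i.d. entries with mean zero, variance one and a bounded moment of order $4+\delta$.
- $Y=X^\top\beta_0+\varepsilon$, where $\varepsilon$ is independent of $X$ and has mean zero, variance $\sigma^2$ and a bounded moment of order $4+\delta$.
- $\|\beta_0\|_2$ converges, and the eigenvalues of $\Sigma$ lie in a fixed compact subset of $(0,\infty)$.
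- The spectral distribution of $\Sigma$ and its $\beta_0$-weighted version converge weakly.

Suppose $p/n\to\phi\in(0,\infty)$ and $p/s\to\phi_s\ge\phi$, with $\phi_s\ne1$ if $\lambda=0$. They show that the risk of the $M'$-bag predictor on all $p$ features converges in probability to an explicit constant $\mathscr R^{\rm sub}_{\lambda,M'}(\phi,\phi_s)$.

**Corollary 8 (Exactly monotone bagging).** *For every distribution on $\mathbb R^{\mathbb N}\times\mathbb R$ with $\mathbb EY^2<\infty$, the expected risk of $\tilde f_{n,p,M}$ is finite and non-increasing in each of $n$, $p$ and $M$. In the model above, as $p/n\to\phi$ and $M\to\infty$,*
$$\limsup\mathbb ER(\tilde f_{n,p,M})\le\inf_{M'\ge1}\ \inf_{\phi_s\in[\phi,\infty)\setminus\{1\}}\mathscr R^{\rm sub}_{\lambda,M'}(\phi,\phi_s).$$

Exact finite-sample monotonicity thus costs nothing in the proportional limit.

## 5 Other loss functions

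In this section the aggregation rules are randomized, and $j=\lfloor\log_2n\rfloor$. The construction of Section 4.1 converts each of them into a jointly monotone wrapper for arbitrary learners.

**Theorem 9 (Cross-entropy).** *Let $Y\in[K]$ with $K\ge2$. Let the $g_\alpha$ take values in the probability simplex, and let $R(g)=\mathbb E[-\log g(X)_Y]$. There is a jointly monotone rule such that, for every $P$ and $n\ge2$,*
$$\mathbb ER(\tilde f_{n,\mathcal G})\le\min_{\alpha\in\mathcal G}\Big\{R(g_\alpha)+\frac{2c_j(\alpha)+3}{n}\Big\}.$$

Next, let $\ell:\mathbb R\to[0,\infty)$ be convex and not identically zero, with $\ell(0)=0$. Put $\Lambda=1+\ell$, and assume that for some $D\ge1$,
$$\ell(\pm2u)\le D\Lambda(u)\qquad\text{for all }u. \tag{5}$$

**Theorem 10 (Convex losses).** *Let $R(g)=\mathbb E\ell(Y-g(X))$. There is a rule that is jointly monotone under every $P$ with $\kappa=\mathbb E\Lambda(Y)<\infty$ and satisfies*
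$$\mathbb ER(\tilde f_{n,\mathcal G})\le\min_{\alpha\in\mathcal G}\Big\{R(g_\alpha)+C_\ell\,\frac{\kappa+c_j(\alpha)}{n^{1/4}}\Big\}+D\,\mathbb E\big[\Lambda(Y)\mathbf 1\{|Y|>\tau_j\}\big].$$
*The constant $C_\ell$ and the thresholds $\tau_j\to\infty$ depend only on $\ell$.*

## 6 Discussion

Non-monotone risk can be removed from any regression procedure, in the sample size and along any axis that enlarges a library, at the optimal rate of aggregation. This is a statement about what is achievable. We have not optimized constants, and the average $\bar f$ without its intercept has no larger expected risk than the output of Algorithm 1, although it need not be monotone.

Three questions remain. First, our rule depends on the order of the observations, and we do not know whether a deterministic permutation-invariant rule can have the same guarantees. Second, Theorem 4 does not determine the best trade-off when the held-out fraction tends to zero. Third, we do not claim that the remainder in Theorem 10 is sharp.

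# Supplement

## S.1 Proof of Proposition 1 (general reduction)

The predictor $f_t$ is independent of $(X_t,Y_t)$, so $\mathbb E(Y_t-f_t(X_t))^2=\mathbb ER(f_t)$. This is finite by (2). The ambiguity decomposition (Krogh and Vedelsby, 1995) is the identity
$$\frac1m\sum_t(y-f_t(x))^2=(y-\bar f(x))^2+\frac1m\sum_t(f_t(x)-\bar f(x))^2 .$$
Integrating it and using the definition of $\Delta$ gives
$$\mathbb E[R(\bar f)+\Delta]=\mathbb EA/m. \tag{E.1}$$

Given $\bar f$, let $\mu$ and $v$ be the mean and variance of $Y-\bar f(X)$. Then $R(\bar f+b)=v+(b-\mu)^2$ for every constant $b$.

Condition on everything except the first fresh block. The square root in (3) is then fixed, while $\bar r_1$ has mean $\mu$ and variance $v/(m+1)$. The conditional expected risk is therefore
$$v+\frac v{m+1}+\gamma_m(\bar r_2^{\,2}+\Delta).$$
Now $\mathbb E[\bar r_2^{\,2}\mid\bar f]=\mu^2+v/(m+1)$ and $1+(1+\gamma_m)/(m+1)=\gamma_m$. Hence the expected risk is $\gamma_m\mathbb E[v+\mu^2+\Delta]$. Since $v+\mu^2=R(\bar f)$, (E.1) completes the proof. ∎

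## S.2 Proofs of Lemma 2 and Theorem 3 (monotone aggregation)

### S.2.1 Pathwise bounds

**Lemma S1 (Surrogate loss).** *If $|a|\le T\le T'$, then*
$$(y-a)^2\le\Phi_{T'}(a,y)\le\Phi_T(a,y).$$
*For every real $a$, $\Phi_T([a]_T,y)\le(y-a)^2+2(y^2-T^2)_+$.*

*Proof.* The function $T\mapsto\Phi_T(a,y)$ is continuous on $[|a|,\infty)$. For $T<|y|$ its derivative is $2(T-a\operatorname{sign}y)-4T\le0$. For $T\ge|y|$ it equals $(y-a)^2$. The last claim holds because clipping is 1-Lipschitz. ∎

**Lemma S2 (Mixtures).** *The cumulative $\Phi_T$-loss of a $T$-mixture exceeds that of any component by at most $8T^2$ times the cost of that component.*

*Proof.* The case $T=0$ is trivial. Otherwise, let $Z_t$ be the sum of the unnormalized weights after round $t$, so that $Z_0\le1$.

The function $u\mapsto e^{-u^2/(8T^2)}$ is concave for $|u|\le2T$. Hence $a\mapsto e^{-\Phi_T(a,y)/(8T^2)}$ is concave on $[-T,T]$. If $a_t$ is the prediction of the mixture, Jensen's inequality gives
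$$Z_t/Z_{t-1}\le e^{-\Phi_T(a_t,y_t)/(8T^2)}.$$
Multiply over $t$ and bound the final $Z_t$ from below by one of its terms. ∎

**Proof of Lemma 2.** By Lemma S1, raising the threshold cannot increase the surrogate loss of a given forecaster. Fix $\alpha$ and $l$, and apply Lemma S2 successively to $\mathsf G_{j,l},\dots,\mathsf G_{j,j}$. As $8\log2\le6$, the $\Phi_{T_j}$-loss of $\mathsf G_{j,j}$ is at most the $(\alpha,l)$ term in the definition of $B_j$. It is therefore at most $B_j$.

We show by induction that the $\Phi_{T_j}$-loss of $\mathsf F_j$ is at most $A_j$. For $j=0$, we have $\Phi_{T_0}(0,y)\le\Phi_0(0,y)=2y^2$. For $j\ge1$, the restarted forecaster has $\Phi_{T_j}$-loss at most $A_{j-1}(z')+A_{j-1}(z'')$, so Lemma S2 gives (4). Finally, the surrogate dominates the squared loss. ∎

### S.2.2 Threshold moments

Let $w(k)=k^{-1}\mathbb E\max_{t\le k}Y_t^2$ and $w_l=w(2^l)$.

**Lemma S3 (Thresholds).** *For $l\ge0$ and an independent response $Y$:*

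1. $w_{l+1}\le w_l\le\omega(2^{-l})$.
2. $\mathbb EU_l^2=2^{l+1}w_{l+1}$, *and* $\mathbb ET_l^2=2^{l+1}(w_l-w_{l+1})\le2^lw_l$.
3. $\mathbb E(Y^2-T_l^2)_+\le2w_l$.

*Proof.* We have $w(k)=\int_0^1Q(u)^2(1-u)^{k-1}du$, which is non-increasing in $k$. The weight $(1-u)^{k-1}$ is at most one and integrates to $1/k$. Since $Q$ is non-increasing, $w(k)\le\omega(1/k)$. This proves part 1.

The variable $U_l$ is a maximum over $2^{l+1}$ responses. Also $T_l^2+U_l^2=V_l^2+V_l'^2$ and $T_l\le V_l$. This proves part 2.

For $k=2^l$,
$$\mathbb E(Y^2-V_l^2)_+=(k+1)w(k+1)-kw(k)\le w_l .$$
Part 3 follows from $(Y^2-T_l^2)_+\le(Y^2-V_l^2)_++(Y^2-V_l'^2)_+$. ∎

### S.2.3 Proof of Theorem 3

Write $F_j=2^{-j}\mathbb E[A_j+6U_j^2]$. It is finite by the first branch of (4).

**Part (a).** Apply Proposition 1, whose hypothesis (2) holds by Lemma 2.

**Part (b).** The thresholds do not depend on $\mathcal G$, and $B_j$ is non-increasing in $\mathcal G$. By induction, so is $A_j$. Step 1 of the algorithm ignores $\mathcal G$. This proves monotonicity in the dictionary.

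For $j\ge1$, Lemma S3 gives $\mathbb E[T_j^2+U_j^2]=2^{j+1}w_j=2\,\mathbb EU_{j-1}^2$. Each half of the third block is an i.i.d. sample independent of the thresholds. The first branch of (4) therefore yields
$$2^jF_j\le2\,\mathbb EA_{j-1}+6\,\mathbb E[T_j^2+U_j^2]=2^jF_{j-1}.$$
Thus $F_j\le F_{j-1}\le\dots\le F_0\le14\,\mathbb EY^2$.

Since $\gamma_m$ decreases in $m$, the risk is non-increasing for $n\ge7$, and it is at most $42\,\mathbb EY^2$ there. For $n<7$ the risk equals $50\,\mathbb EY^2+14(\mathbb EY)^2$, which lies between $50\,\mathbb EY^2$ and $64\,\mathbb EY^2$. This proves (b).

**Part (c).** For $n<7$, use (b) and $\mathbb EY^2=\omega(1)\le6\,\omega(1/n)$. Now let $n\ge7$. Fix $\alpha\in\mathcal G$ and put $c=c_j(\alpha)$. We claim that
$$F_j\le R(g_\alpha)+36\,\omega\big((1+2c)/m\big). \tag{E.2}$$
If $j=0$ or $c>m$, this follows from $F_j\le14\,\omega(1)$.

Otherwise, take the largest $l\in\{0,\dots,j\}$ with $2^{j-l}\ge c$. Then $2^{-l}\le(1+2c)/m$. The second branch of (4) and Lemma S1 give
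$$F_j\le R(g_\alpha)+2\,\mathbb E(Y^2-T_l^2)_++\frac{8c\,\mathbb ET_l^2}{2^j}+\frac6{2^j}\sum_{u=l}^j\mathbb ET_u^2+\frac{6\,\mathbb E[T_j^2+U_j^2]}{2^j}.$$
By Lemma S3, the four remainder terms are at most $4w_l$, $8w_l$, $12w_l$ and $12w_l$. For the third, use $2^{-j}\mathbb ET_u^2\le2(w_u-w_{u+1})$ and telescope. As $w_l\le\omega(2^{-l})$, this proves (E.2).

Finally, $(\gamma_m-1)F_j\le28\,\omega(1)/m\le28\,\omega(1/m)$ and $m>n/14$. Concavity of $\omega$ gives (c), with $C=1792$. ∎

## S.3 Proofs of Theorem 4 and Proposition 5 (lower bounds)

**Proof of Theorem 4.** Let $d=\lfloor\log_2N\rfloor$ and $t=\min\{1,d/(2n)\}$. Split $(0,t)$ into $d$ intervals of equal length. For $\sigma\in\{\pm1\}^d$, let $g_\sigma=\sigma_vQ$ on the $v$-th interval and $g_\sigma=Q$ elsewhere. Under $P_\sigma$, let $X$ be uniform and $Y=g_\sigma(X)$. Then $|Y|$ has the prescribed law and $R(g_\sigma)=0$.

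Draw $\sigma$ uniformly. Each interval contains no observation with probability at least $(1-1/(2n))^n\ge1/2$. On that event its sign is independent of the data. The conditional expected loss on that interval is then at least the integral of $Q^2$ over it. Summing over the intervals, the average risk is at least $\frac12\omega(d/(2n))$.

Since $1+\log N\le3d$, we have $\omega((1+\log N)/n)\le6\,\omega(d/(2n))$. Hence some $P_\sigma$ satisfies the claim. ∎

**Proof of Proposition 5.** Parts (a) and (b) use the contamination argument of Bahadur and Savage (1956). For finitely supported $P$ and $v\in\mathbb R$, let
$$P^{v,\eta}=(1-\eta)P+\eta\,\delta_{v/\eta}.$$
As $\eta\downarrow0$, its mean tends to $\mathbb E_PY+v$. The law of a sample of any fixed size converges in total variation to its law under $P$.

*Part (a).* Recall that $R(a)=\mathbb EY^2-2a\,\mathbb EY+a^2$. Apply monotonicity under $P^{v,\eta}$ and let $\eta\downarrow0$. For $n\ge n_0$,
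$$\mathbb E_P[a_{n+1}^2-a_n^2]-2(\mathbb E_PY+v)\,\mathbb E_P[a_{n+1}-a_n]\le0 .$$
Since $v$ is arbitrary, $\mathbb E_Pa_n=\mathbb E_Pa_{n_0}$ for all $n\ge n_0$ and all finitely supported $P$.

Choose $v\in\{\pm2\}$ with $v\,\mathbb E_{\delta_0}a_{n_0}\le0$, and work under $\delta_0^{v,\eta}$ with $\eta$ small. For all $n\ge n_0$,
$$\mathbb ER(a_n)-\mathbb EY^2\ge-2v\,\mathbb Ea_{n_0}\ge-1.$$
On the other hand, $R(\operatorname{sign}v)-\mathbb EY^2=-3$.

*Part (b).* Choose $v$ so that $a_n<v-1$ with probability greater than $1-\delta/2$ under $\delta_0$. The same holds under $P'=\delta_0^{v,\eta}$ for small $\eta$, and $P'$ has mean $v$. By consistency, there is $n'>n$ such that $a_n<a_{n'}$ with $P'$-probability greater than $1-\delta$.

For large $b$, the event $\{-b<a_n<a_{n'}\}$ still has probability greater than $1-\delta$. Contaminate $P'$ so that this remains true while the mean falls below $-b$. On this event, $R(a_{n'})>R(a_n)$.

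*Part (c).* We may assume $\omega(t)>0$. Let $X$ be uniform. Under $P_0$, let $Y=\xi Q(X)$ with an independent fair sign $\xi$. Under $P_1$, set $\xi=1$ whenever $X\le t$. The regression functions are $0$ and $g=Q\mathbf 1_{(0,t]}$, and $\|g\|_2^2=\omega(t)$.

Let $\hat f$ be the output for the dictionary $\{0,g\}$. By assumption, $\mathbb E_{P_1}\|\hat f-g\|_2^2\le\omega(t)/8$. Markov's inequality and the triangle inequality show that $E=\{\|\hat f\|_2^2\ge\omega(t)/4\}$ has $P_1$-probability at least $1/2$.

The likelihood ratio of the sample has second moment at most $(1+t)^n$ under $P_0$. By Cauchy–Schwarz, $E$ has $P_0$-probability at least $e^{-nt}/4$. The excess risk under $P_0$ is thus at least $e^{-nt}\omega(t)/16$. By monotonicity, it is at least as large for the dictionary $\{0\}$. ∎

## S.4 Proofs for Section 4 (risk profile monotonization)

**Proof of Theorem 6.** Condition on the training observations and on the learners' randomness. The functions $\hat f_{i,k}$ are then fixed, and the held-out observations remain i.i.d. from $P$. The costs satisfy (1) because $\sum_{k\ge1}1/(k(k+1))=1$.

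Both $n_{\rm te}$ and the dictionary $\mathcal S\times[n_{\rm tr}]$ are non-decreasing in $(n,\mathcal S)$. Part (a) therefore follows from Theorem 3(b). Part (b) follows from Theorem 3(c) and $1+c_j(i,k)\le4\log(2k/\pi_i)$.

For (c), the level $j$ satisfies $7\cdot2^j\le\lceil n/2\rceil<7\cdot2^{j+1}$, and $k_j=7\cdot2^j-1$. Hence $2k_j+1\le n\le4k_j+2\le5k_j$. Apply Theorem 3(c) to $(i,k_j)$, whose cost is $\log(2/\pi_i)$. ∎

**Proof of Corollary 7.** Let learner $d$ be the partitioning estimate on the first $d$ features, with cubes of side $k^{-1/(d+2)}$ at sample size $k$. Whenever $\mathbb EY^2<\infty$, its expected risk converges to the Bayes risk $R_d^*$ given those features (Györfi et al., 2002, Theorem 4.2).

Use $\pi_d=1/(d(d+1))$ and $\mathcal S=[p]$, and hold out the odd indices. Theorem 6(a) gives monotonicity. Theorem 6(c) gives convergence to $R_p^*$, because the predictor depends only on the first $p$ features. By martingale convergence, $R_p^*$ decreases to the Bayes risk given all features. Monotonicity in both arguments then gives the joint limit. ∎

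**Proof of Corollary 8.** Finiteness and monotonicity follow from Theorems 3(b) and 6(a).

Fix $M'$ and $\phi_s$. Take $s=\min\{n_{\rm tr},\lfloor p/\phi_s\rfloor\}$ and $i=(p,s,M')$, which eventually lies in the budget. Since $n_{\rm tr}/n\to1$, the cited result gives $R(\hat f_{i,n_{\rm tr}})\to\mathscr R^{\rm sub}_{\lambda,M'}(\phi,\phi_s)$ in probability.

In this model $\mathbb EY^4$ is bounded, so $\omega(t)=O(\sqrt t)$ uniformly. Also $\log(2n/\pi_i)=O(\log n)$ and $n_{\rm te}=\lfloor\sqrt n\rfloor$. The remainder in Theorem 6(b) therefore tends to zero. As $\mathcal R(n,\mathcal S)\le64\,\mathbb EY^2$ is uniformly bounded, the bound in probability passes to expectations. Now take the infimum over $M'$ and $\phi_s$. ∎

## S.5 Proofs for Section 5 (other losses)

Both rules use the first $m=2^j$ observations. The forecaster $\mathsf F_j$ is now a single mixture. Its components are the restarted $\mathsf F_{j-1}$, with cost $\log2$, and the dictionary elements, with costs $c_j(\alpha)+\log2$. We write $f_1,\dots,f_m$ for its predictors, and $I$ for an independent uniform element of $[m]$.

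### S.5.1 Proof of Theorem 9

Let $\mathsf F_0$ predict the uniform distribution. Use weights proportional to $\exp(-\text{cost}-\text{past loss})$. The proof of Lemma S2 applies with $8T^2$ replaced by $1$, because the exponentiated negative loss is linear in the forecast. Hence the cumulative loss of $\mathsf F_j$ is at most $A_j$, where $A_0=\log K$ and
$$A_j(z)=\min\Big\{A_{j-1}(z')+A_{j-1}(z''),\ \min_{\alpha\in\mathcal G}\Big[c_j(\alpha)-\sum_t\log g_\alpha(x_t)_{y_t}\Big]\Big\}+\log2 .$$
The quantity $F_j=(\mathbb EA_j+\log2)/2^j$ is finite and non-increasing in $j$ and $\mathcal G$. For $j\ge1$,
$$F_j\le R(g_\alpha)+\frac{c_j(\alpha)+2\log2}{m}\le R(g_\alpha)+\frac{2c_j(\alpha)+3}{n}.$$

It remains to realize $F_j$ as a risk. Let $\Delta=m^{-1}(A_j+\log2-\text{cumulative loss})\ge0$. By induction, every forecast has full support, since the restarted component always has positive weight.

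For a probability vector $q$ with full support, define $q^\pm_y\propto q_y\exp(\pm\theta\mathbf 1\{y=1\})$. For every label $y$,
$$-\tfrac12\log q^+_y-\tfrac12\log q^-_y=-\log q_y+\tfrac12\log\{1+2q_1(1-q_1)(\cosh\theta-1)\}.$$
At each $x$, take $q=f_I(x)$ and choose $\theta\ge0$ so that the last term equals $\Delta$. Output $q^+$ or $q^-$ according to a fair coin. The expected risk is $\mathbb ER(f_I)+\mathbb E\Delta=F_j$. ∎

### S.5.2 Proof of Theorem 10

We realize a monotone bound up to a very small error, and absorb that error with the unused prior mass. By convexity and (5), $\ell(u)\to\infty$ as $|u|\to\infty$, and
$$\ell(u+v)\le\tfrac D2\{\Lambda(u)+\Lambda(v)\}. \tag{E.3}$$

**Step 1: A monotone bound.** Let $\tau_j$ be the largest $\tau$ with $\max\{\ell(2\tau),\ell(-2\tau)\}\le2^{j/4}$. For $|a|\le\tau_j$, set
$$\Psi_j(a,y)=\begin{cases}\ell(y-a),&|y|\le\tau_j,\\ D\Lambda(y),&|y|>\tau_j.\end{cases}$$
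If $|a|\le|y|$, then $\ell(y-a)\le\ell(2y)\le D\Lambda(y)$. Hence $\ell(y-a)\le\Psi_{j+1}(a,y)\le\Psi_j(a,y)$ for $|a|\le\tau_j$. Moreover, $\Psi_j(\cdot,y)$ is convex with oscillation at most $2^{j/4}$.

Let $\mathsf F_0$ predict zero. At level $j$, clip the dictionary at $\tau_j$ and use weights $\exp(-\text{cost}-\text{past }\Psi_j\text{-loss}/\Gamma_j)$, where $\Gamma_j=2^{3j/4}$. In the notation of Lemma S2, Hoeffding's lemma and convexity give
$$\log(Z_t/Z_{t-1})\le-\Psi_j(a_t,y_t)/\Gamma_j+2^{j/2}/(8\Gamma_j^2).$$
The mixture thus loses at most $\Gamma_j(\text{cost}+1/8)$ against any component. Since $\log2+1/8\le1$, induction bounds the cumulative $\Psi_j$-loss of $\mathsf F_j$ by $A_j$, where $A_0=D\Lambda(y_1)$ and
$$A_j(z)=\min\Big\{A_{j-1}(z')+A_{j-1}(z''),\ \min_{\alpha\in\mathcal G}\Big[\sum_t\Psi_j([g_\alpha(x_t)]_{\tau_j},y_t)+\Gamma_jc_j(\alpha)\Big]\Big\}+\Gamma_j .$$

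Put $r_j=\sum_{u>j}2^{-u/4}\le6\cdot2^{-j/4}$ and $F_j=2^{-j}\mathbb EA_j+r_j$. Then $F_j$ is non-increasing in $j$ and $\mathcal G$, and $F_j\le(D+6)\kappa$. Clipping cannot increase the loss when $|y|\le\tau_j$, so for $j\ge1$,
$$F_j\le R(g_\alpha)+D\,\mathbb E[\Lambda(Y)\mathbf 1\{|Y|>\tau_j\}]+(7+c_j(\alpha))2^{-j/4}. \tag{E.4}$$
The statistic
$$\Delta=r_j+\frac1m\Big\{A_j-\sum_t\ell(Y_t-f_t(X_t))\Big\}$$
is nonnegative and satisfies $\mathbb ER(f_I)+\mathbb E\Delta=F_j$.

**Step 2: Sensitivity to the dictionary.** Let $\nu(\alpha)=\sum_{u\ge1}2^{-u}e^{-c_u(\alpha)}$, so that $\nu(\mathcal G)=\sum_{\alpha\in\mathcal G}\nu(\alpha)\le1$. We claim there is a finite $K_0$, depending only on $\ell$, $j$ and $\lceil\max_{t\le m}|Y_t|\rceil$, such that $\Delta\le K_0$ and adding an index $\alpha$ to $\mathcal G$ changes $\Delta$ by at most $K_0\nu(\alpha)$.

All constants in this step have only that dependence. Every $A_u$ and every cumulative surrogate loss in the recursion lies between zero and a constant $K_1$. This bounds $\Delta$.

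The new index can affect a minimum at level $u$ only if $\Gamma_uc_u(\alpha)\le2K_1$. In that case $\nu(\alpha)\ge2^{-j}e^{-2K_1}$. So $A_j$ changes by $O(\nu(\alpha))$.

Each forecast at level $u$ has the form
$$\frac{e_0a_0+\sum_{\beta\in\mathcal G}e^{-c_u(\beta)}e_\beta a_\beta}{e_0+\sum_{\beta\in\mathcal G}e^{-c_u(\beta)}e_\beta}.$$
Here the index $0$ denotes the restarted forecaster, all the $a$'s lie in $[-\tau_j,\tau_j]$, and the loss factors $e_0,e_\beta$ lie in $[e^{-K_1},1]$.

Adding $\alpha$ introduces one term with weight at most $2^j\nu(\alpha)$. By induction on $u$, it changes $a_0$ and $e_0$ by $O(\nu(\alpha))$, because $\ell$ is Lipschitz on compact sets. The other terms are unchanged, and the denominator is at least $e^{-K_1}$. Thus every forecast, and hence the cumulative loss, changes by $O(\nu(\alpha))$. This proves the claim.

**Step 3: Two ways to add risk.** First, as $W\to\infty$,
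$$\theta(W):=\sup_y\frac1{\Lambda(y)}\Big|\frac{\ell(y+W)-\ell(y)}{\ell(W)}-1\Big|\to0. \tag{E.5}$$
To see this, suppose $\ell(W)\ge1$. By (E.3), the expression inside the supremum is at most $(D+1)\{1/\ell(W)+1/\Lambda(y)\}$. This is small when $|y|>y_0$ and both $y_0$ and $W$ are large. For $|y|\le y_0\le W$, convexity gives
$$|\ell(y+W)-\ell(W)|\le y_0\,\ell(2W)/W\le2Dy_0\,\ell(W)/W.$$
The expression is then at most $2Dy_0/W+1/\ell(W)$, which proves (E.5).

Second, fix $u_1$ with $\ell(u_1)=1$. Let $\tilde Y=Y_1$ if $\ell(Y_1)\ge1$, and $\tilde Y=u_1$ otherwise. Then $\Lambda(Y_1)/2\le\ell(\tilde Y)\le\Lambda(Y_1)$. For $b\ge2$, convexity and (5) give
$$\ell(y+b\tilde Y)\ge2\ell(b\tilde Y/2)-\ell(-y)\ge b\,\ell(\tilde Y)-D\Lambda(y).$$
Take $b=8D+50$. The quantity $G=\mathbb ER(-b\tilde Y)-R(0)$ then satisfies
$$3(D+8)\kappa\le G\le C_\ell\,\kappa.$$
The upper bound follows from (E.3) and repeated use of (5).

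**Step 4: The rule.** Let $\delta=2^{-j-2}$. By (E.5), there is a least positive integer $W$ with $\ell(W)\ge K_0/\delta$ and $K_0\theta(W)\le\delta$. It does not depend on $\mathcal G$. Given the data, output:

- $f_I$, with probability $1-2\delta$;
- the constant $-W$, with probability $(1-2\delta)\Delta/\ell(W)\le\delta$;
- the constant $-b\tilde Y$, with probability $\delta(1-\nu(\mathcal G)/4)$;
- zero, with the remaining probability.

The expected risk is
$$R(0)+(1-2\delta)\{F_j-R(0)\}+\mathcal E+\delta\{1-\nu(\mathcal G)/4\}G, \tag{E.6}$$
where
$$\mathcal E=(1-2\delta)\,\mathbb E\Big[\Delta\Big(\frac{R(-W)-R(0)}{\ell(W)}-1\Big)\Big].$$
The factor multiplying $\Delta$ is at most $\theta(W)\kappa$ in absolute value. By Step 2, $|\mathcal E|\le\delta\kappa$, and adding $\alpha$ changes $\mathcal E$ by at most $\delta\kappa\nu(\alpha)$.

Adding $\alpha$ does not increase $F_j$. It decreases the last term of (E.6) by $\delta\nu(\alpha)G/4\ge\delta\kappa\nu(\alpha)$. The rule is therefore monotone in $\mathcal G$.

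Passing from $j$ to $j+1$ halves $\delta$. The second term of (E.6) rises by at most $\delta(D+6)\kappa$, and $\mathcal E$ rises by at most $\frac32\delta\kappa$. The last term falls by at least $\frac38\delta G\ge\delta(D+8)\kappa$. The rule is therefore monotone in $n$.

Finally, (E.6) is at most $F_j+C_\ell\,\delta\kappa$. The oracle inequality follows from (E.4) for $n\ge2$, and from $F_0\le(D+6)\kappa$ for $n=1$. ∎
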